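\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm,enumitem}
\setenumerate{noitemsep,topsep=2pt,parsep=2pt,partopsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\expc}{\mathbb{E}}
\newcommand{\opt}{\overline{M}(E)}

\title{Two Short Proofs That Ignorance Is Almost Bliss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic matching, each edge of a known graph exists independently with probability $p$, and can be used only after a query confirms it. Blum, Dickerson, Haghtalab, Procaccia, Sandholm and Sharma proved that an adaptive algorithm, making at most one query per vertex in each round, recovers a $(1-\epsilon)$ fraction of the omniscient optimum in $\log(2/\epsilon)/p^{2/\epsilon}$ rounds.

We give two short, independent analyses of their algorithm. The first is one application of Jensen's inequality. It proves their theorem for all $p$ and $\epsilon$, and halves the exponent. The second labels the vertices at random, and considers neither the lengths of augmenting paths nor the progress made in a round. It shows that $10/(\epsilon p)$ rounds suffice, which also improves the $O(\log(1/(\epsilon p))/(\epsilon p))$ bound of Assadi, Khanna and Li.
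\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \emph{stochastic matching} is a graph $G=(V,E)$ whose edges exist independently, each with probability $p$. An algorithm learns whether an edge exists by querying it, and must output a matching of existing edges. Its benchmark is the \emph{omniscient optimum} $\opt$, the expected size of a maximum matching among all the edges that exist.

Motivated by kidney exchange, where a query is a costly medical test, Blum et al.~\cite{Blum} showed that a constant number of queries per vertex gets arbitrarily close to this benchmark. Their algorithm is restated below as Algorithm~\ref{alg}, and their main theorem is the following.

\begin{theorem}[{\cite[Theorem 4.1]{Blum}}]
\label{thm:blum}
Let $G=(V,E)$ be a graph and let $\epsilon>0$. After $R=\log(2/\epsilon)/p^{2/\epsilon}$ rounds (rounded up), the output $M_R$ of Algorithm~\ref{alg} satisfies $\expc|M_R|\ge(1-\epsilon)\opt$.
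\end{theorem}

The known analyses of this algorithm and its variants either count short augmenting paths or enumerate dual certificates. We ask whether either step is needed, and show that neither is.

\subsection{Our results and techniques}

Our first proof (Section~\ref{sec:first}) establishes Theorem~\ref{thm:blum} in full, with $\ln(1/\epsilon)/p^{1/\epsilon}$ rounds. The original proof fixes a cutoff length, counts the augmenting paths below it, and bounds the gain in a round in terms of a conditional optimum. It then unrolls a recurrence using the martingale property of that optimum, and balances two error terms. We keep its idea of querying disjoint augmenting paths, but drop the cutoff. The probability that a path exists is convex in its length, so only the \emph{average} length matters. As no path is discarded, there is no counting lemma and no error term to balance: the gap to the optimum shrinks by a fixed factor in each round until the target is met.

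Our second proof (Section~\ref{sec:second}) rests on a different idea, and gives $10/(\epsilon p)$ rounds. It is easiest to describe for bipartite graphs. Before the algorithm starts, a gambler picks a uniformly random set of vertices. Whenever an edge inside this set is queried, she bets all her money that it does not exist. If the algorithm ends with a matching of size $\nu$, then the edges it found have a vertex cover of size $\nu$. With probability $2^{-\nu}$, \emph{however large the graph is}, her set misses this cover and she wins every bet. If $\nu$ is far below the optimum, each round gives her many such bets. But her expected wealth cannot grow, and this bounds the number of rounds. For general graphs we use three labels instead of two, and the Tutte--Berge formula instead of K\H{o}nig's theorem.

For $p=1/2$ and $\epsilon=1/10$, the original bound exceeds three million rounds, while ours are $2358$ and $200$. For every fixed $p<1$, the second bound is exponentially smaller than the original as $\epsilon\to0$. It does not imply Theorem~\ref{thm:blum} for all parameters, however: when $1-p$ is of order $\epsilon$, that theorem allows only $O(\log(1/\epsilon))$ rounds. The first proof covers all parameters by itself.

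\section{Related work}
\label{sec:related}

We discuss earlier proofs in Section~\ref{sec:earlier} and the origins of our tools in Section~\ref{sec:tools}.

\subsection{Stochastic matching}
\label{sec:earlier}

Behnezhad and Reyhani~\cite{BR} extend the short-path argument of Blum et al.\ to weighted graphs, with $O(1/(\epsilon p^{4/\epsilon}))$ rounds. They already avoid the conditional optimum by comparing each round's matching directly with the realized optimum, and they argue under the assumption that the target has not yet been met. Our first proof does the same.

The closest predecessors of our second proof use duality. Assadi, Khanna and Li~\cite{AKL} brought the Tutte--Berge formula to this problem. Combining it with a vertex sparsification lemma, they obtain a $(1-\epsilon)$-approximation with high probability in $O(\log(1/(\epsilon p))/(\epsilon p))$ rounds of a very similar algorithm. This is the best previous adaptive bound we know of, and it is listed as the state of the art in~\cite{ABV}. Maehara and Yamaguchi~\cite{MY} show that a fixed dual certificate is exponentially unlikely to survive the queries, and take a union bound over certificates. For general graphs on $n$ vertices this gives $O(\log(n/\epsilon)/(\epsilon p))$ rounds. The strategy of refuting a certificate comes from these two papers. Our contribution is the random labeling, which makes both the enumeration of certificates and the sparsification unnecessary.

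A $(1-\epsilon)$-approximation is also possible without adaptivity, as shown by Behnezhad, Derakhshan and Hajiaghayi~\cite{BDH}. Behnezhad~\cite{Beh} recently achieved it with $\mathrm{poly}(1/\epsilon)/p$ queries per vertex, using a covariance bound and the matching polytope. These results concern other algorithms for a harder problem, and their proofs are considerably longer.

\subsection{Borrowed techniques}
\label{sec:tools}

Counting disjoint augmenting paths and averaging their lengths goes back to Hopcroft and Karp~\cite{HK}. Averaging the wealth of many gamblers is the method of mixtures from sequential analysis~\cite{Robbins}. The principle that a random labeling agrees with an unknown structure with a probability that depends only on the structure's size underlies color-coding~\cite{AYZ} and random separation~\cite{CCC}.

\section{The Model}
\label{sec:model}

Let $G=(V,E)$ be a finite graph and let $0<p\le1$. The random set $E_p$ of \emph{existing} edges contains each $e\in E$ independently, with some probability $p_e\ge p$. For $F\subseteq E$, let $M(F)$ be a maximum matching in $(V,F)$, so that $\opt=\expc|M(E_p)|$. We write $\Delta$ for symmetric difference.

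A query reveals whether an edge is in $E_p$. If it is not, we say that the edge \emph{fails}. An adaptive algorithm chooses each round of queries using only earlier answers. Hence, given the answers so far, the unqueried edges still exist independently with their original probabilities. Ties may be broken by any rule that depends only on earlier answers. If the rule is randomized, we condition on its random bits.

\section{Adaptive Algorithm: $(1-\epsilon)$-approximation}
\label{sec:first}

In each round, the algorithm of Blum et al.\ computes a matching that would be optimal if every unqueried edge existed. It then tests the parts of that matching that would improve its current solution.

\begin{algorithm}[ht]
\caption{\textsc{The adaptive algorithm of Blum et al.}}
\label{alg}
\textbf{Input}: A graph $G=(V,E)$ and a number of rounds $R$.
\begin{enumerate}
\item Let $M_0=\emptyset$.
\item For $r=1,\dots,R$:
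\begin{enumerate}
\item Let $O_r$ be a maximum matching among the edges that have not failed so far.
\item Let $Q_r$ be the set of components of $O_r\,\Delta\,M_{r-1}$ that are augmenting paths for $M_{r-1}$.
\item Query every edge on these paths whose status is unknown.
\item Let $M_r$ be a maximum matching among all the edges found to exist so far.
\end{enumerate}
\item Return $M_R$.
\end{enumerate}
\end{algorithm}

The edges queried in round $r$ belong to the matching $O_r$, so each vertex takes part in at most $R$ queries overall.

The components of $O_r\,\Delta\,M_{r-1}$ are vertex-disjoint alternating paths and cycles. Those in $Q_r$ have one more edge of $O_r$ than of $M_{r-1}$, and the others have no such surplus. Also, an existing edge never fails, so $M(E_p)$ is a candidate for $O_r$. Thus, in every run,
\begin{equation}
\label{eq:basic}
|M_{r-1}|+|Q_r|\ \ge\ |O_r|\ \ge\ |M(E_p)|.
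\end{equation}

Theorem~\ref{thm:blum} is trivial for $\epsilon\ge1$. For $\epsilon<1$ it follows from the next theorem, because $\log(2/\epsilon)/p^{2/\epsilon}\ge\ln(1/\epsilon)/p^{1/\epsilon}$.

\begin{theorem}
\label{thm:first}
If $0<\epsilon<1$ and $R\ge\ln(1/\epsilon)/p^{1/\epsilon}$, then $\expc|M_R|\ge(1-\epsilon)\opt$.
\end{theorem}

\begin{proof}
Write $\mu=\opt$ and $m_r=\expc|M_r|$, and suppose that $m_R<(1-\epsilon)\mu$. Fix $r\le R$ and let $N=\expc|Q_r|$. Since $m_{r-1}\le m_R$, inequality~\eqref{eq:basic} gives $N\ge\mu-m_{r-1}>\epsilon\mu$.

A path $P\in Q_r$ with $\ell(P)$ edges in $M_{r-1}$ has $1+\ell(P)$ other edges, none of which has failed. So, given the first $r-1$ rounds, all of $P$ exists with probability at least $p^{1+\ell(P)}$. The paths are vertex-disjoint, so those that exist can be used together to augment $M_{r-1}$, and $\sum_{P}\ell(P)\le|M_{r-1}|$. Now $\frac1N\expc\sum_{P\in Q_r}(\cdot)$ is a weighted average, and $x\mapsto p^{1+x}$ is convex and nonincreasing. By Jensen's inequality,
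\[
m_r-m_{r-1}\ \ge\ \expc\sum_{P\in Q_r}p^{1+\ell(P)}\ \ge\ N\,p^{1+m_{r-1}/N}\ \ge\ (\mu-m_{r-1})\,p^{1/\epsilon},
\]
where the last step uses $m_{r-1}/N\le(1-\epsilon)/\epsilon$. Hence $\mu-m_R\le(1-p^{1/\epsilon})^R\mu\le\epsilon\mu$, a contradiction.
\end{proof}

\section{Adaptive Algorithm: $10/(\epsilon p)$ rounds}
\label{sec:second}

We now analyze the same algorithm without looking at the length of any path. From the previous section we use only inequality~\eqref{eq:basic}.

\begin{theorem}
\label{thm:second}
For every $R\ge1$,
\[
\expc|M_R|\ \ge\ \frac{pR}{pR+10}\,\opt.
\]
In particular, $\expc|M_R|\ge(1-\epsilon)\opt$ whenever $R\ge10/(\epsilon p)$.
\end{theorem}

We need the Tutte--Berge formula~\cite{Berge}, in the following standard form. \emph{If the maximum matchings of a graph $H$ have size $\nu$, then there is a set $S$ of vertices such that}
\begin{equation}
\label{eq:tb}
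\nu=|S|+\sum_K\big\lfloor|K|/2\big\rfloor,
\end{equation}
\emph{where $K$ ranges over the vertex sets of the connected components of $H-S$.}

The next lemma formalizes the gambling argument of Section~\ref{sec:intro}. In it, $9^{-\nu}$ accounts for the gambler's chance of a lucky guess, and the exponential factor for her winnings when she is lucky.

\begin{lemma}
\label{lem:bet}
The random variables $\nu=|M_R|$ and $g=|M(E_p)|-|M_R|$ satisfy
$\expc\big[\,9^{-\nu}e^{2pRg/9}\,\big]\le1$.
\end{lemma}

\begin{proof}
Say that a labeling $\sigma:V\to\{-1,0,1\}$ \emph{marks} the edge $uv$ if $\sigma(u)\sigma(v)=-1$. For a fixed $\sigma$, start with wealth $1$ and reveal the answers to the algorithm's queries one at a time. At each marked edge, multiply the wealth by $e^p$ if the edge fails, and by $0$ if it exists. Each such factor has conditional expectation at most $(1-p)e^p\le1$, so the final wealth $X_\sigma$ satisfies $\expc[X_\sigma]\le1$. It therefore suffices to fix $E_p$, and with it the whole run, and to show that a uniformly random $\sigma$ satisfies
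\begin{equation}
\label{eq:avg}
\expc_\sigma[X_\sigma]\ \ge\ 9^{-\nu}e^{2pRg/9}.
\end{equation}

Let $H$ be the graph on $V$ formed by all the edges found to exist, and take $S$ as in~\eqref{eq:tb}. Call an edge of $G$ \emph{crossing} if it joins two different components of $H-S$. A matching in $G$ has at most $|S|$ edges that meet $S$ and at most $\lfloor|K|/2\rfloor$ edges inside each $K$, so it has at most $\nu$ non-crossing edges. By~\eqref{eq:basic}, augmenting $M_{r-1}$ along all the paths of $Q_r$ gives a matching in $G$ of size at least $\nu+g$, which thus has at least $g$ crossing edges. These edges are not in $H$, so they lie on paths of $Q_r$, and are queried and fail in round $r$. No edge is queried twice, so at least $Rg$ crossing edges are queried in total.

Call $\sigma$ \emph{lucky} if it is zero on $S$ and constant on each $K$. Since $|K|-1\le2\lfloor|K|/2\rfloor$,
\[
\Pr_\sigma[\sigma\text{ is lucky}]\ =\ 3^{-|S|-\sum_K(|K|-1)}\ \ge\ 9^{-\nu}.
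\]
A lucky $\sigma$ marks no edge of $H$, so $X_\sigma=e^{pT}$, where $T$ is the number of marked edges that are queried. Given that $\sigma$ is lucky, the labels of the components are independent and uniform. Each crossing edge is then marked with probability $2/9$, so the conditional mean of $T$ is at least $2Rg/9$. By Jensen's inequality, the conditional mean of $X_\sigma$ is at least $e^{2pRg/9}$. As $X_\sigma\ge0$ for all $\sigma$, this proves~\eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Lemma~\ref{lem:bet} and Jensen's inequality give $\frac29pR\,\expc[g]\le(\ln9)\,\expc[\nu]$. Since $\frac92\ln9<10$,
\[
\opt=\expc[\nu]+\expc[g]\le\Big(1+\frac{10}{pR}\Big)\expc[\nu].\qedhere
\]
\end{proof}

The lemma also controls individual runs. By Markov's inequality, for every $t>0$, with probability at least $1-e^{-t}$,
\[
|M(E_p)|-|M_R|\ \le\ \frac{10\,|M_R|+5t}{pR}.
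\]

\section{Conclusions \& future research}
\label{sec:conclusions}

The theorem of Blum et al.\ follows from inequality~\eqref{eq:basic} and the convexity of $p^x$. The same inequality, together with a random labeling and the Tutte--Berge formula, shows that their algorithm needs only $10/(\epsilon p)$ rounds.

\subsection{Open theoretical problems}

We leave two questions. First, do $O\big(1+\frac{1-p}{\epsilon p}\big)$ rounds always suffice, and is there an equally short proof? Up to constants, such a bound would contain both Theorem~\ref{thm:first} and Theorem~\ref{thm:second}.

Second, for $p\le1/2$, a large star forces any algorithm to make $\Omega(\log(1/\epsilon)/p)$ queries at some vertex (see~\cite{BR}). The dependence on $p$ in Theorem~\ref{thm:second} is therefore optimal. Can an adaptive algorithm achieve a dependence on $\epsilon$ better than $1/\epsilon$?

\end{document}
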